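\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Jac}{Jac}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Theorem]{Remark}

\begin{document}

\title[Quadratic twists of rank two]{Quadratic twists of rank two -- Kummer surfaces and curves of genus five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G05; 11G30, 11N32, 14J28}
\keywords{Elliptic curve, quadratic twist, Mordell--Weil rank, Kummer surface, hyperelliptic curve}

\begin{abstract}
For any elliptic curve $E$ with $j\neq 0,1728$, in characteristic different from $2$ and $3$,
this paper constructs a hyperelliptic curve of genus five over the ground field with two independent maps to $E$.
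It follows that every elliptic curve over $\Q$ with $j\neq 0$ has $\gg X^{1/6}/(\log X)^2$ quadratic twists
of rank at least two with parameter up to $X$.
This improves the exponent $1/7$ which Stewart and Top derived from Mestre's curve of genus six.
A second construction, in genus four, gives the exponent $1/5$ for the number of $d$
such that the twists by $d$ and $-d$ both have positive rank.
\end{abstract}

\maketitle

\section{Introduction}

Quadratic twists of rank two are rare, and it is hard to prove that there are many of them.
Let $E\colon y^2=f(x)$ be an elliptic curve over $\Q$ and write $E^d$ for the twist $dy^2=f(x)$. Put
\[
N_E(X)=\#\{d\in\Z \text{ squarefree} : |d|\leq X,\ \rk E^d(\Q)\geq 2\}.
\]
Random matrix theory suggests that $N_E(X)=X^{3/4+o(1)}$ \cite{CKRS}.
In \cite{GM}, Gouv\^ea and Mazur obtained the lower bound $X^{1/2-\varepsilon}$ under the parity conjecture.
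Unconditional bounds are much weaker, since both points have to be produced.
Mestre \cite{Mestre} found a twist of rank at least two over $\Q(t)$ by a polynomial of degree $14$ whenever $j(E)\neq 0,1728$.
From this Stewart and Top \cite{ST} deduced in 1995 that
\begin{equation}\label{eq:ST}
N_E(X)\gg X^{1/7}/(\log X)^2 .
\end{equation}
Larger exponents are known for special curves, for instance in the presence of suitable torsion points or isogenies
(see \cite{ST}, \cite{RS} and the survey \cite{RS2}).
Without such hypotheses, Mestre's family is still the standard tool (cf.~\cite{CL}),
and to our knowledge the exponent in \eqref{eq:ST} has not been improved.
We improve it for all the curves in question.

\begin{Theorem}\label{thm:count}
Let $E$ be an elliptic curve over $\Q$ with $j(E)\neq 0$. Then
\[
N_E(X)\gg
\begin{cases}
X^{1/6}/(\log X)^2 & \text{ if } j(E)\neq 1728,\\
X^{1/4}/(\log X)^2 & \text{ if } j(E)=1728.
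\end{cases}
\]
\end{Theorem}

Here and below $X$ is large, and the implied constants depend on $E$.
The main case of the theorem comes from a rational curve on the Kummer surface $\Km(E\times E)$.
We construct it in Section \ref{s:geom}.
In terms of twists the result reads as follows.

\begin{Theorem}\label{thm:five}
Let $k$ be a field of characteristic different from $2$ and $3$,
and let $E\colon y^2=x^3+ax+b$ be an elliptic curve over $k$ with $ab\neq 0$.
Then
\begin{equation}\label{eq:D}
D(t)=ab\left(4a^3(t^2+1)^4-b^2(t^2-1)^3(t^2+3)^3\right)
\end{equation}
is separable of degree $12$, and $\rk E^D(k(t))\geq 2$.
In particular, the curve $z^2=D(t)$ has genus five, and its Jacobian contains $E\times E$ up to isogeny over $k$.
\end{Theorem}

In Section \ref{s:four} we exhibit a different rational curve, this time on $\Km(E\times E^{-1})$.
It leads to hyperelliptic curves of genus at most four and requires no assumption on the $j$-invariant.

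\begin{Theorem}\label{thm:four}
Let $E$ be any elliptic curve over $\Q$.
The number of squarefree $d$ with $|d|\leq X$ such that both $E^d(\Q)$ and $E^{-d}(\Q)$ are infinite
is $\gg X^{1/5}/(\log X)^2$.
\end{Theorem}

These results are unconditional.
They remain far from the conjectured order of $N_E(X)$,
and we do not know whether five is the least genus that can be achieved for all curves as in Theorem \ref{thm:five}
(see \ref{ss:comments}).

Section \ref{s:basics} explains how a twist over $\Q(t)$ yields a lower bound for $N_E(X)$;
this step is due to Gouv\^ea--Mazur and Stewart--Top.
In Section \ref{s:pencil} we write Mestre's construction in a symmetric form which shows where the degree $14$ comes from.
Section \ref{s:geom} removes the superfluous factor and proves Theorem \ref{thm:five}.
The last section contains the family of genus four, the proof of Theorem \ref{thm:four},
and the case $j=1728$ of Theorem \ref{thm:count}.

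\section{Basic Properties}
\label{s:basics}

All fields have characteristic different from $2$ and $3$.
We fix an elliptic curve
\[
E\colon\ y^2=f(x)=x^3+ax+b,\qquad 4a^3+27b^2\neq 0,
\]
over a field $k$. One has $j(E)=0$ if and only if $a=0$, and $j(E)=1728$ if and only if $b=0$.

\subsection{Twists over $k(t)$}\label{ss:twists}

Let $D\in k(t)^*$. Up to isomorphism, the twist $E^D\colon Dy^2=f(x)$ only depends on $D$ modulo squares.
For a point $P\neq O$ on $E^D$, we denote by $\deg P$ the degree of the rational function $x(P)\in k(t)$.
Multiplication by an integer $m\neq 0$ acts on $x$-coordinates through a rational function of degree $m^2$
with coefficients in $k$.
Hence a point with $\deg P>0$ has infinite order and satisfies
\begin{equation}\label{eq:deg}
\deg (mP)=m^2\deg P .
\end{equation}

\subsection{Hyperelliptic curves and Kummer surfaces}\label{ss:Km}

Assume that $D$ is a separable polynomial of degree $2g+1$ or $2g+2$, so that $C\colon z^2=D(t)$ has genus $g$.
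A point $(x(t),y(t))$ on $E^D$ defines the morphism
\[
C\to E,\qquad (t,z)\mapsto (x(t),\,z\,y(t)),
\]
which carries the hyperelliptic involution to $-1$.
Such a morphism is constant only if the point is two-torsion.
Therefore $r$ independent points on $E^D$ give $r$ independent homomorphisms $\Jac(C)\to E$.

Now let $E'\colon y^2=f_1(x)$ be a second elliptic curve.
The Kummer surface $\Km(E\times E')$ has the affine model $y^2=f(x)f_1(x')$.
Points of positive degree on $E^D$ and $E'^D$ thus give a rational curve on this surface, parametrised over $k$.
Conversely, such a curve with $x,x'$ non-constant gives points on the twists by $D=f(x(t))$.
This dictionary is used, for instance, by Kuwata and Wang \cite{KW}.

\subsection{Specialisation}

We need the following case of Silverman's specialisation theorem.
The hypothesis on $D$ ensures that $E^D$ is not a constant elliptic curve over $\overline\Q(t)$.

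\begin{Theorem}[Silverman {\cite[Theorem C]{Silverman}}]\label{thm:Sil}
Let $k=\Q$, and assume that $D\in\Q(t)^*$ is not a constant multiple of a square.
Then the specialisation map $E^D(\Q(t))\to E^{D(t_0)}(\Q)$ is defined and injective for all but finitely many $t_0\in\Q$.
\end{Theorem}

\subsection{Values of binary forms}

The next lemma is a special case of \cite[Theorem 2]{ST}. We include a proof for completeness.

\begin{Lemma}[Stewart--Top]\label{lem:forms}
Let $F\in\Z[u,v]$ be a binary form of degree $n\geq 2$ without repeated factors.
Then there are $\gg X^{2/n}/(\log X)^2$ integers $d$ with $|d|\leq X$
which occur as the squarefree part of a non-zero value of $F$ on $\Z^2$.
\end{Lemma}

\begin{proof}
Assume first that $F$ has an irreducible factor $F_0\in\Z[u,v]$ of degree at least two.
Let $Y$ be large, and let $\mathcal P$ be the set of primes $p\in(Y,2Y]$ such that $F_0(t,1)$ has a root modulo $p$.
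By Chebotarev's theorem, $\#\mathcal P\geq cY/\log Y$ for some $c>0$.
For each $p\in\mathcal P$ choose such a root.
As $Y$ is large, it is a simple root of $F(t,1)$ modulo $p$,
so it lifts to an integer $r_p$ with $F(r_p,1)\equiv 0 \bmod p^2$.
Consider the lattices
\[
\Lambda_p=\{(u,v)\in\Z^2: u\equiv r_pv \bmod p\}\ \supsetneq\
\Lambda_p'=\{(u,v)\in\Z^2: u\equiv r_pv \bmod p^2\}.
\]

Define $\rho>0$ by $\rho^2=cY/(18n\log Y)$.
There are at most $9\rho^2$ non-zero vectors $(u,v)\in\Z^2$ of length less than $\rho$.
Each of them satisfies $0<|F_0(u,v)|<Y^n$.
Since $p$ divides $F_0$ on $\Lambda_p$, each of them lies in at most $n$ of the lattices $\Lambda_p$.
Hence there are at least $cY/(2\log Y)$ primes $p\in\mathcal P$
for which $\Lambda_p$ has no non-zero vector shorter than $\rho$.

Fix such a prime.
The lengths of the two vectors in a reduced basis of $\Lambda_p$ have product at most $2p$.
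So both are at most $4Y/\rho\ll (Y\log Y)^{1/2}$.
One of the two vectors, say $(u,v)$, does not lie in $\Lambda_p'$.
It is shorter than $p$, whence $p\nmid v$.
As the root $r_p$ is simple, it follows that $p$ divides $F(u,v)$ exactly once.
The squarefree part $d$ of $F(u,v)$ is therefore divisible by $p$, and $|d|\leq c'(Y\log Y)^{n/2}$ for a constant $c'$.
Such an integer has at most $n$ prime factors in $\mathcal P$, so we obtain $\gg Y/\log Y$ distinct values of $d$.
The claim follows upon choosing $Y$ with $X=c'(Y\log Y)^{n/2}$, because then $Y\gg X^{2/n}/\log X$.

It remains to treat the case where $F$ splits into linear factors over $\Q$.
An integral substitution of non-zero determinant can only shrink the set of values.
We may thus assume that $F=uvF_1$ with $F_1(1,0)F_1(0,1)\neq 0$.
Let $u,v$ be distinct primes in $(H,2H]$, with $H$ large.
Both divide $F(u,v)$ exactly once, and $|F(u,v)|\ll H^n$.
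Each squarefree part thus arises from a bounded number of these pairs,
and there are $\gg H^2/(\log H)^2$ pairs.
Now take for $H$ a small constant multiple of $X^{1/n}$.
\end{proof}

\subsection{Counting twists}

\begin{Proposition}\label{prop:count}
Let $E_1,\dots,E_s$ be elliptic curves over $\Q$.
Let $D\in\Q[t]$ be a polynomial of degree at most $2g+2$ which is not a constant multiple of a square,
and put $r_i=\rk E_i^D(\Q(t))$.
Then there are
\[
\gg X^{1/(g+1)}/(\log X)^2
\]
squarefree $d$ with $|d|\leq X$ such that $\rk E_i^d(\Q)\geq r_i$ for all $i$.
\end{Proposition}

\begin{proof}
After multiplying by a square in $\Q(t)$, we may assume that $D\in\Z[t]$ is separable and non-constant.
Let $n$ be the even one among $\deg D$ and $\deg D+1$, so that $2\leq n\leq 2g+2$.
We apply Lemma \ref{lem:forms} to $F=v^nD(u/v)$.
If $v\neq 0$ and $d$ is the squarefree part of $F(u,v)\neq 0$, then $E_i^d\cong E_i^{D(u/v)}$.
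The vectors with $v=0$, and those for which $u/v$ is exceptional in Theorem \ref{thm:Sil} for some $E_i$,
account for finitely many $d$.
All other $d$ have the required property.
\end{proof}

The exponent is thus governed by the genus, and one is led to the following question.

\textbf{Problem:}
{\sl Given $E/\Q$, find a curve $z^2=D(t)$ over $\Q$ of genus as small as possible such that $E^D(\Q(t))$ has rank at least two.}

\section{A pencil of cubics}
\label{s:pencil}

\subsection{The basic identity}

The three roots of a member $f(x)-\mu x^3$ of the pencil spanned by $f$ and $x^3$ have sum zero.
Conversely, the ratios of the roots determine the member. In explicit terms:

\begin{Lemma}\label{lem:pencil}
Assume that $ab\neq 0$.
Let $u_1,u_2,u_3$ be non-zero elements of an extension of $k$ with $u_1+u_2+u_3=0$.
Put $\sigma_2=u_1u_2+u_1u_3+u_2u_3$, $\sigma_3=u_1u_2u_3$ and
\begin{equation}\label{eq:kl}
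\kappa=-\frac{b\,\sigma_2}{a\,\sigma_3},\qquad \lambda=\kappa^3+\frac b{\sigma_3}.
\end{equation}
Then $f(\kappa u_i)=\lambda u_i^3$ for $i=1,2,3$.
\end{Lemma}

\begin{proof}
Each $u_i$ satisfies $u_i^3=\sigma_3-\sigma_2u_i$. Hence
\[
a\kappa u_i+b=\frac b{\sigma_3}(\sigma_3-\sigma_2u_i)=\frac b{\sigma_3}\,u_i^3 .
\]
Adding $\kappa^3u_i^3$ gives the claim.
\end{proof}

Whenever $\lambda\neq 0$ and one of the $u_i$ is a square $\gamma^2$, we obtain the point
\begin{equation}\label{eq:Pgamma}
P_\gamma=(\kappa\gamma^2,\gamma^3)\in E^\lambda .
\end{equation}
Modulo squares, the twisting parameter is
\begin{equation}\label{eq:class}
\lambda\equiv ab\,\sigma_3\,(a^3\sigma_3^2-b^2\sigma_2^3).
\end{equation}

\subsection{Mestre's family}\label{ss:Mestre}

The direct way to get two points is to make two of the $u_i$ squares, that is, $(u_1,u_2,u_3)=(1,t^2,-1-t^2)$.
Then \eqref{eq:class} becomes
\[
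\lambda\equiv -ab\,(t^2+1)\left(b^2(t^4+t^2+1)^3+a^3t^4(t^2+1)^2\right).
\]
This is the polynomial of degree $14$ from \cite{Mestre} which underlies \eqref{eq:ST}.
The factor $t^2+1$ is present because $\sigma_3$ is not a square.
Similarly the choice $(1,-t^2,t^2-1)$ gives points on $E^\lambda$ and $E^{-\lambda}$.
It yields Theorem \ref{thm:four} for $ab\neq 0$ with the weaker exponent $1/7$.

\section{Construction in genus five}
\label{s:geom}

In this section $ab\neq 0$.

\subsection{Outline}

To remove the factor $\sigma_3$ from \eqref{eq:class}, one would like all three $u_i$ to be squares.
This leads to the conic
\begin{equation}\label{eq:conic}
\alpha^2+\beta^2+\gamma^2=0,
\end{equation}
which has no point over $\Q$.
Moreover, its double cover given by $\sqrt\lambda$ is branched in $24$ points, so the genus goes up to $11$.
(Geometrically this cover is a hyperelliptic curve with octahedral symmetry.
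The Jacobians of such curves were decomposed by Paulhus \cite{Paulhus}.)

Both difficulties disappear when we divide by the involution $\alpha\leftrightarrow\beta$.
The quotient of the conic is a projective line over $k$, and the number of branch points is halved.
The product $\alpha\beta\gamma$ is invariant, so $\sigma_3$ remains a square.
The points $P_\alpha$ and $P_\beta$ do not descend individually, but $P_\gamma$ and $P_\alpha+P_\beta$ do.

\subsection{The twisting parameter}

Let $K=k(t)$ and $L=K(s)$, where $s^2=-(t^2+2)$.
This is a quadratic extension. We set
\[
\alpha=t+s,\qquad \beta=t-s,\qquad \gamma=2,
\]
and abbreviate
\[
w=t^2+1,\qquad h=4-w^2=-(t^2-1)(t^2+3).
\]
Then
\begin{equation}\label{eq:sym}
\alpha+\beta=2t,\qquad \alpha\beta=2w,\qquad \alpha^2+\beta^2=-4 .
\end{equation}
In particular \eqref{eq:conic} holds, and Lemma \ref{lem:pencil} applies to $(u_1,u_2,u_3)=(\alpha^2,\beta^2,4)$.
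We find $\sigma_2=4w^2-16=-4h$ and $\sigma_3=16w^2$. By \eqref{eq:kl},
\begin{equation}\label{eq:lambda}
\kappa=\frac{bh}{4aw^2},\qquad
\lambda=\kappa^3+\frac b{16w^2}=\frac{ab\,(b^2h^3+4a^3w^4)}{(8a^2w^3)^2}.
\end{equation}
Both lie in $K$, and the last numerator is the polynomial $D$ from \eqref{eq:D}.
Its leading term is $-ab^3t^{12}$.
Thus $\lambda\neq 0$, and $E^\lambda\cong E^D$ over $K$.

\subsection{Two points}

By \eqref{eq:Pgamma} we have three points $P_\alpha,P_\beta,P_\gamma\in E^\lambda(L)$.
The non-trivial automorphism of $L/K$ interchanges the first two. Hence
\[
P=P_\gamma=(4\kappa,8),\qquad Q=P_\alpha+P_\beta
\]
lie in $E^\lambda(K)$.

\begin{Lemma}\label{lem:x}
The points $P$ and $Q$ have the non-constant $x$-coordinates
\[
x(P)=\frac ba\left(\frac4{w^2}-1\right),\qquad
x(Q)=\frac{bh}{4at^2}+\frac{a^2w^2}{b\,t^2(t^2+3)^2}.
\]
\end{Lemma}

\begin{proof}
The formula for $x(P)$ is immediate from \eqref{eq:lambda}.
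By \eqref{eq:sym}, the line through $P_\alpha$ and $P_\beta$ has slope
\[
m=\frac{\alpha^3-\beta^3}{\kappa(\alpha^2-\beta^2)}
=\frac{\alpha^2+\alpha\beta+\beta^2}{\kappa(\alpha+\beta)}=\frac{t^2-1}{\kappa t}.
\]
The $x$-coordinates of its three intersection points with $\lambda y^2=f(x)$ add up to $\lambda m^2$. Therefore
\[
x(Q)=\lambda m^2+4\kappa
=\kappa\,\frac{(t^2-1)^2+4t^2}{t^2}+\frac{b\,(t^2-1)^2}{16w^2\kappa^2t^2}.
\]
Inserting $(t^2-1)^2+4t^2=w^2$ and the value of $\kappa$ gives the stated expression.
At $t=\infty$ its first summand has a double pole while the second vanishes.
So $x(Q)$ is not constant.
\end{proof}

\begin{Proposition}\label{prop:indep}
The points $P$ and $Q$ are independent in $E^\lambda(K)$.
\end{Proposition}

\begin{proof}
Consider the involution $\imath\colon(t,s)\mapsto(-t,-s)$ of $L$.
It fixes $\kappa$ and $\lambda$, so it acts on the group $E^\lambda(L)$.
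Since $\imath$ changes the signs of $\alpha$ and $\beta$, it sends $P_\alpha$ and $P_\beta$ to their negatives. Thus
\begin{equation}\label{eq:iota}
\imath(P)=P,\qquad \imath(Q)=-Q .
\end{equation}
A relation $m_1P+m_2Q=O$ consequently implies $2m_1P=2m_2Q=O$.
Both points have infinite order by Lemma \ref{lem:x} and \ref{ss:twists}, so $m_1=m_2=0$.
\end{proof}

\subsection{The genus}

\begin{Lemma}\label{lem:sep}
The polynomial $D$ has $12$ distinct roots.
\end{Lemma}

\begin{proof}
The map $x(P)\colon\PP^1\to\PP^1$ is composed of $t\mapsto t^2+1$, squaring, and a M\"obius transformation.
It has degree four and ramifies only at $t=0$, at $t=\infty$ and at the zeros of $w$.
The corresponding values are $3b/a$, $-b/a$ and $\infty$. Now
\[
f(3b/a)=\frac{b\,(4a^3+27b^2)}{a^3}\neq 0,\qquad f(-b/a)=-\frac{b^3}{a^3}\neq 0 .
\]
Hence the three roots of $f$ have $12$ distinct preimages.
None of them is $\infty$ or a zero of $w$.
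They are roots of $D$, since $f(x(P))=64\lambda=D/(a^2w^3)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:five}}

Lemma \ref{lem:sep} shows that $D$ is separable of degree $12$.
As $E^D\cong E^\lambda$ over $k(t)$, the rank is at least two by Proposition \ref{prop:indep}.
The statement on the Jacobian follows from \ref{ss:Km}. \qed

\subsection{Proof of Theorem \ref{thm:count} for $j\neq 1728$}

Here $ab\neq 0$.
By Theorem \ref{thm:five} we can apply Proposition \ref{prop:count} with $s=1$, $g=5$ and $r_1\geq 2$.
This gives the exponent $1/6$. \qed

\subsection{An example}

For $E\colon y^2=x^3+x+1$ we have $D(2)=-6761$.
At $t=2$, the points $P$ and $Q$ specialise, up to sign, to the following points on $-6761\,y^2=x^3+x+1$:
\[
\left(-\frac{21}{25},\ \frac1{125}\right),\qquad
\left(-\frac{929}{784},\ \frac{363}{21952}\right).
\]

\section{A family of genus four}
\label{s:four}

From now on $k=\Q$, and we allow $ab=0$.
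We look for rational functions $\xi(t),\eta(t)$ of degrees at most three and four
such that $f(\xi)f(\eta)$ is a constant multiple of a square.

\subsection{Set-up}

We start from a map $\xi$ which fixes the roots of $f$ and $\infty$ and has, in general, a double pole.
For parameters $c$ and $\mu\neq 0$, put
\[
\ell=t-c,\qquad \xi=t+\frac{\mu f(t)}{\ell^2}.
\]
For each root $e\in\overline\Q$ of $f$, define
\[
q_e=\ell^2+\frac{\mu f(t)}{t-e},\qquad S_e=\ell^2+\mu(t-e)(2t+e).
\]
Finally let
\[
q=\prod_e q_e,\qquad \eta=\xi-\frac{q}{\mu^2\ell^2f(t)} .
\]
If $c,\mu\in\Q$, then $\xi,\eta\in\Q(t)$.

\begin{Lemma}\label{lem:factor}
For every root $e$ of $f$ one has
\[
\xi-e=\frac{(t-e)\,q_e}{\ell^2},\qquad \eta-e=-\frac{q_e\,S_e}{\mu^2f(t)} .
\]
\end{Lemma}

\begin{proof}
The first formula follows from the definitions.
Let $e',e''$ be the other two roots, so that $e'+e''=-e$. Then
\begin{align*}
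q_{e'}q_{e''}&=\bigl(\ell^2+\mu(t-e)(t-e'')\bigr)\bigl(\ell^2+\mu(t-e)(t-e')\bigr)\\
&=\ell^2S_e+\mu^2(t-e)f(t).
\end{align*}
On the other hand, the first formula gives
\[
\eta-e=\frac{q_e\,\bigl(\mu^2(t-e)f(t)-q_{e'}q_{e''}\bigr)}{\mu^2\ell^2f(t)} .
\]
Together these prove the second formula.
\end{proof}

\subsection{Choice of the parameters}

We want each $S_e$ to be a square.
As a quadratic polynomial in $t$, it has discriminant
\[
\mu\left((9\mu+4)e^2+4ce-8c^2\right).
\]
This vanishes for all three roots $e$ exactly when $\mu=-4/9$ and $c=0$.
We fix these values. Then $S_e=(t+2e)^2/9$, and
\begin{equation}\label{eq:xieta}
\xi=\frac{5t^3-4at-4b}{9t^2},\qquad
\eta=-\frac{5t^4-4at^2+32bt}{16f(t)} .
\end{equation}
The expression for $\eta$ is read off from Lemma \ref{lem:factor}, using
\[
9q_e\,(t+2e)^2=(5t^2-4et-4e^2-4a)(t+2e)^2=5t^4-4at^2+32bt+16e\,f(t).
\]
Both functions have a simple pole at $t=\infty$, so they are not constant.

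\begin{Proposition}\label{prop:G}
Let $R=5t^3-4at-4b$ and
\[
G=R^3+81a\,t^4R+729b\,t^6 .
\]
Then $G$ has degree nine, and
\[
f(\xi)=\frac{G}{(27t^3)^2},\qquad
f(\eta)=-G\left(\frac{t^3+4at-8b}{64f(t)^2}\right)^2 .
\]
In particular, $E^G(\Q(t))$ and $E^{-G}(\Q(t))$ both have positive rank.
\end{Proposition}

\begin{proof}
The leading term of $G$ is $125t^9$.
The first identity restates the definition of $G$, because $\xi=R/(9t^2)$.
Multiplying the first formula of Lemma \ref{lem:factor} over the three roots, we get $G=729\,f(t)\,q$.
We do the same with the second formula.
Since $\prod_e(t+2e)=t^3+4at-8b$ and $(9\mu^2)^3=4096/729$, this yields
\[
f(\eta)=-\frac{729\,q\,(t^3+4at-8b)^2}{4096\,f(t)^3},
\]
which is the second identity.
The points with $x$-coordinates $\xi$ and $\eta$ have infinite order by \ref{ss:twists}.
\end{proof}

\begin{rem}
For general $a,b$ the curve $z^2=G(t)$ has genus exactly four.
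It suffices to check this for $a=0$, where $G=(t^3+b)(125t^6+304bt^3-64b^2)$ is separable.
\end{rem}

\subsection{Proof of Theorem \ref{thm:four}}

Being of odd degree, $G$ is not a constant multiple of a square.
By Proposition \ref{prop:G} we can apply Proposition \ref{prop:count} to $G$
with $E_1=E$, $E_2=E^{-1}$, $g=4$ and $r_1,r_2\geq 1$. \qed

\subsection{Proof of Theorem \ref{thm:count} for $j=1728$}

Here $b=0$ and $a\neq 0$, so $f$ is an odd function.
By Proposition \ref{prop:G}, the twist $E^G$ has two points $P_1,P_2$ over $\Q(t)$ with $x$-coordinates
\[
\xi=\frac{5t^2-4a}{9t},\qquad -\eta=\frac{t\,(5t^2-4a)}{16\,(t^2+a)} .
\]
Both fractions are in lowest terms, so $\deg P_1=2$ and $\deg P_2=3$.
By \eqref{eq:deg}, a relation $m_1P_1=m_2P_2$ forces $2m_1^2=3m_2^2$, and hence $m_1=m_2=0$.
Thus $E^G(\Q(t))$ has rank at least two. Moreover
\[
G=t^3(5t^2-4a)(t^2+a)(25t^2+16a).
\]
Proposition \ref{prop:count}, applied with $g=3$ to the polynomial $G/t^2$ of degree seven, gives the exponent $1/4$.
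Theorem \ref{thm:count} is now proved in both cases. \qed

\subsection{Smaller genus}\label{ss:comments}

The difficulty in lowering the genus further lies in the field of definition.
For $a\neq 0$, the classical conic $x^2+xx'+x'^2=-a$ satisfies $f(x)=f(x')$.
Over any field where it has a point, it leads to a curve of genus at most three.
But if $a>0$, then it has no real point.
Likewise the curve \eqref{eq:xieta} lies on $\Km(E\times E^{-1})$,
and for $b\neq 0$ we can only transfer it to $\Km(E\times E)$ after adjoining $\sqrt{-1}$.
We have not been able to decide whether genus three or four can be reached over $\Q$ for every $E$.
Our constructions give no lower bound for $N_E(X)$ when $j(E)=0$.

\end{document}
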